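# The Neutron Selection Rule for Pair Tunneling and Superexchange of Finite Range: Does It Survive in the Superconductor?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson explained the even ↔ odd selection rule of the neutron peak in YBCO by giving interlayer pair tunneling and superexchange equal strength. In the superconducting state he could only estimate the ratio of allowed to forbidden scattering, and found 5/3. We give the interaction a finite range $L$, keep pairs of every total momentum, and solve the ground-state problem at large $L$ by matching upper and lower bounds. Even and odd pairs condense on two separate thin strips in momentum space. The ratio grows as $L^{2/3}$, with a coefficient that we determine exactly.

---

There are two accounts of why the 41 meV neutron peak of YBCO [1] appears mainly in the channel that is odd between the layers. In one, interlayer exchange enhances the odd susceptibility. The intensities, including that of the weaker even mode found later [2], are then computed in the random phase approximation [3].

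In the other, due to Anderson [4], pair tunneling and superexchange conserve momentum and are equally strong. They hold two even electrons, and no odd ones, at each $k$ in a shell around the Fermi surface. Within this shell a neutron can scatter only from even to odd. To obtain a superconductor, Anderson broadened momentum conservation to a width $1/L$. His trial occupation numbers gave a ratio of 5/3 between allowed and forbidden scattering, perhaps doubled by coherence factors. He expected the true ratio to be much larger, and left the treatment of phase fluctuations open.

Three later papers come closest to this question, all with pair tunneling alone. Yin, Chakravarty and Anderson [5] calculated the peak in mean field theory. Sarker and Anderson [6], following Strong and Anderson [7], solved the strictly $k$-diagonal model. They found a Fermi surface of pairs at each edge of the shell, and asked whether the restriction to zero pair momentum is justified. Fjærestad and Sudbø [8] broadened the kernel in the mean field gap equation, still at zero pair momentum, and concluded that the explanation of the neutron peak needed reexamination.

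We show here that Anderson's expectation is correct for an interaction of strictly finite range, with all its fluctuations included. The forbidden scattering comes only from the edges of the shell, and its leading term can be found exactly.

We begin with the model. Each layer is a periodic square lattice of $V$ sites. Write $\int_k=\int d^2k/(2\pi)^2$, and let $\oint$ denote integration along a curve in the zone with measure $dl/(2\pi)^2$. The even and odd electrons are $c_{e,o}=(c^{(1)}\pm c^{(2)})/\sqrt2$, and the interlayer hop is $K=n_e-n_o$. In the layer basis $K_{k\uparrow}K_{-k\downarrow}$ has four terms, two of which transfer a pair and two of which exchange the electrons. Up to the normalization of $\lambda$, the interaction of Ref. [4] is therefore $-2\sum_k\lambda_kK_{k\uparrow}K_{-k\downarrow}$.

To broaden it we replace plane waves by wave packets, a device used for other fermion problems in Ref. [9]. Let $W$ be any smooth radial function that is positive in the open unit disc and zero outside. Put $w(x)\propto W(x/r_0)$ with $\sum_xw^2=1$, and

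$$\phi_{xp}(y)=w(y-x)e^{ip\cdot(y-x)},\qquad \rho(q)=\Big|\sum_xw(x)e^{-iq\cdot x}\Big|^2. \tag{1}$$

Then $\int_q\rho=1$, and $\sum_x|\phi_{xp}\rangle\langle\phi_{xp}|$ is multiplication by $\rho(k-p)$. Define $L$ by $\int_q\rho(q)(q\cdot u)^2=L^{-2}$ for unit vectors $u$. The ratio $L/r_0$ tends to a constant, and $\rho(q)\le C_NL^2(1+L|q|)^{-N}$ for every $N$.

The *cell* $(x,p)$ consists of four modes: spin up in $\phi_{xp}$ and spin down in $\bar\phi_{xp}$, each with parity $\alpha=e$ or $o$. With $K_\sigma(x,p)$ the hop within a cell, the Hamiltonian is

$$H=\sum_{k\sigma}\big[\epsilon_k(n_{ek\sigma}+n_{ok\sigma})-tK_{k\sigma}\big]-2\sum_x\int_p\lambda_pK_\uparrow(x,p)K_\downarrow(x,p)-\frac g{2V}\sum_{i=1,2}\Delta_i^\dagger\Delta_i, \tag{2}$$

where $\Delta_i=\sum_kf_k\,c^{(i)}_{-k\downarrow}c^{(i)}_{k\uparrow}$. The band $\epsilon_k$ is measured from the chemical potential. The functions $\epsilon_k$, $\lambda_k>0$ and $f_k$ are smooth, real and even; for example, $f_k=\cos k_x-\cos k_y$.

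The hopping $t>0$ may be arbitrarily small. It is needed because at $t=0$ the symmetry $c^{(2)}\to-c^{(2)}$ makes even and odd pairs degenerate. The last term is an optional in-plane pairing, as in Refs. [5,6].

Between pairs of zero total momentum, the interlayer term is a broadened $\delta$-function of the kind Anderson proposed. Keeping only those pairs would lose the effect. The coupling between even and odd electrons would then be a positive operator with nonextensive expectation in any product of even and odd BCS states. At $t=g=0$ one would be left with two independent, identical BCS problems.

The edges of the shell $\mathcal S=\{\xi_e<0<\xi_o\}$ are the curves $\Gamma_\alpha$ on which

$$\xi_e=\epsilon-\lambda-t,\qquad \xi_o=\epsilon+\lambda+t \tag{3}$$

vanish. We assume that $v_\alpha=|\nabla\xi_\alpha|$ is nonzero on $\Gamma_\alpha$, and that $f$ does not vanish identically on $\partial\mathcal S$. Outside a neighborhood of $\Gamma_\alpha$, continue $v_\alpha$ as any smooth, positive, even function. Set

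$$\ell_\alpha=(\lambda v_\alpha^2/L^2)^{1/3},\qquad s_\alpha=\xi_\alpha/\ell_\alpha . \tag{4}$$

The profile of each edge will be the decreasing solution of

$$\theta''=s\sin\theta,\qquad \theta(-s)=\pi-\theta(s),\qquad\theta(\infty)=0. \tag{5}$$

This is the classical domain wall of a ferromagnet in a field gradient, known from quantum Hall systems [10]. A smoothed pseudospin wall in momentum space also occurs in a recent mean field study of the Hatsugai–Kohmoto model [11].

On $[0,\pi/2]$ we have $2\theta/\pi\le\sin\theta\le\theta$. For $s\ge0$ a solution therefore exists between the subsolution $\frac\pi2\mathrm{Ai}(s)/\mathrm{Ai}(0)$ and the supersolution obtained from it by $s\to(2/\pi)^{1/3}s$. It is unique because the sine is increasing there. Let $d_*(s)=\sin^2[\theta(|s|)/2]$. Multiplying (5) by $\theta'$ and integrating gives

$$\kappa\equiv\int_0^\infty d_*\,ds=\tfrac14\theta'(0)^2,\qquad 0.24<\kappa<0.33. \tag{6}$$

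The bounds follow from the two comparison functions and $-\mathrm{Ai}'(0)/\mathrm{Ai}(0)=0.729\ldots$

Like Anderson, we count scattering within the shell, integrated over energy. Let $\tilde c(x)$ be the part of the site operator with momenta in $\mathcal S$. The sum and difference of the spin-raising operators of the two layers are

$$M_{\rm even}=\tilde c^\dagger_{e\uparrow}\tilde c_{e\downarrow}+\tilde c^\dagger_{o\uparrow}\tilde c_{o\downarrow},\qquad M_{\rm odd}=\tilde c^\dagger_{o\uparrow}\tilde c_{e\downarrow}+\tilde c^\dagger_{e\uparrow}\tilde c_{o\downarrow}. \tag{7}$$

Let $F(q)\ge0$ be a smooth even resolution function, peaked for instance at $(\pi,\pi)$. Define

$$I=\sum_x\langle M^\dagger(0)M(x)\rangle\int_qF(q)e^{iq\cdot x},\qquad F_{\mathcal S}(k)=\int_{k'\in\mathcal S}F(k-k'). \tag{8}$$

If $F=1$ and the correlation is factorized into Anderson's trial occupations, $I_{\rm odd}/I_{\rm even}$ is his 5/3.

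Our results hold for any ground states of (2), averaged over translations. First $V\to\infty$, along any subsequence on which the expectations converge. Then $L\to\infty$, with $g\ge0$ and $g\log L\to0$, the other parameters being fixed. In particular $g=0$ is allowed.

**(a)** *The intensities are*

$$I_{\rm odd}=\int_{\mathcal S}F_{\mathcal S}+o(1),\qquad I_{\rm even}=\frac{\kappa}{L^{2/3}}\oint_{\partial\mathcal S}F_{\mathcal S}\Big(\frac\lambda v\Big)^{1/3}+o(L^{-2/3}). \tag{9}$$

**(b)** *Pairs of parity $\alpha$ are coherent along $\Gamma_\alpha$. Let $b_\alpha(x,p)$ remove such a pair from a cell, and let $z=(\lceil3r_0/2\rceil,0)$. For integers $j$ with $1\le j=o(L^{1/3})$, that is, out to distances $o(L^{4/3})$,*

$$\mathrm{Re}\,\langle b_\alpha^\dagger(0,p)\,b_\alpha(2jz,p)\rangle-\tfrac14\sin^2\theta(s_\alpha)\to0 \tag{10}$$

*in the mean over any strip $|s_\alpha|\le$ const. If also $gL^{1/12}\to\infty$, there is long-range order:*

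$$\Omega\equiv\lim_V\frac1{2V^2}\sum_i\langle\Delta_i^\dagger\Delta_i\rangle\ge(1-o(1))\,\psi^2,\qquad \psi=\frac14\sum_\alpha\int_k|f|\sin\theta(s_\alpha). \tag{11}$$

**(c)** *Averaged over the same strips, the spectral weight for adding or removing an electron of parity $\alpha$ in a cell lies at energy $\lambda_p$, with root mean square deviation $O(L^{-1/3})$.*

The amplitude $\psi$ is of order $L^{-2/3}$ and does not depend on $g$. Acting alone at a regular Fermi surface, so weak a $g$ would give an amplitude $e^{-{\rm const}/g}$, smaller than every power of $1/L$. The interlayer terms make the condensate, and $g$ aligns its phase.

We prove these statements by finding the energy precisely enough to fix the state. Put $\delta=L^{-1/3}$, so that $\ell$ is of order $\delta^2$. Constants $C$ are independent of $L$ and of momentum.

The first step is an identity for one cell. Let $N_\alpha=n_{\alpha\uparrow}+n_{\alpha\downarrow}$, $m_\alpha=n_{\alpha\uparrow}-n_{\alpha\downarrow}$, and

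$$Z=(1-n_{e\uparrow})n_{o\downarrow}+(1-n_{e\downarrow})n_{o\uparrow}.$$

Writing the attraction in terms of $m^2$, as is done for flat bands [12], we have

$$\epsilon(N_e+N_o)-t(N_e-N_o)-2\lambda K_\uparrow K_\downarrow=\sum_\alpha(\xi_\alpha N_\alpha+\lambda m_\alpha^2)-2\lambda Z .$$

Summing over cells reproduces (2) at $g=0$, with $\epsilon$ replaced by $\rho*\epsilon=\epsilon+O(\delta^6)$.

Let $\nu^0_\alpha$ be the indicator of $\xi_\alpha<0$, and put $D_\alpha=|N_\alpha-2\nu^0_\alpha|$. For a translation-invariant state, let $\mathcal E$ be the energy per site without the $g$ term, measured from $2\sum_\alpha\int\xi_\alpha\nu^0_\alpha$. Then

$$\mathcal E=\int_p\langle h\rangle+O(\delta^6),\qquad h=\sum_\alpha(|\xi_\alpha|D_\alpha+\lambda m_\alpha^2)-2\lambda Z. \tag{12}$$

Now $Z\le\min(2-N_e,N_o)$ and $\xi_o-\xi_e=2(\lambda+t)$. In each of the three regions of the zone it follows that

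$$2(\lambda+t)\min(2-N_e,N_o)\le\sum_\alpha|\xi_\alpha|D_\alpha .$$

Where $|\xi_\alpha|\le t$, the term of the opposite parity absorbs $2\lambda Z$ by itself. Hence

$$h\ge\sum_\alpha\Big(\frac t{\lambda+t}|\xi_\alpha|D_\alpha+\lambda m_\alpha^2\Big),\qquad h\ge|\xi_\alpha|D_\alpha+\lambda m_\alpha^2\quad\text{if }|\xi_\alpha|\le t. \tag{13}$$

For a given parity and spin, let $\bar n(k)$ be the momentum distribution, with $k$ reversed for down spins. The mean cell occupation is $\nu=\rho*\bar n$. Put $d=|\nu-\nu^0|$ and $\eta^2=\langle m^2\rangle$. Since $\int\xi(\nu-\bar n)=O(\delta^6)$, the first inequality in (13) gives

$$\int|\xi|\,d+\int|\xi|\,|\bar n-\nu^0|+\int\eta^2\le C(|\mathcal E|+\delta^6). \tag{14}$$

For an upper bound on the energy, take the state

$$\prod_{k\alpha}\Big[\cos\tfrac12\theta(s_\alpha)+e^{i\beta_k}\sin\tfrac12\theta(s_\alpha)\,c^\dagger_{\alpha k\uparrow}c^\dagger_{\alpha,-k\downarrow}\Big]|0\rangle,\qquad e^{i\beta}=\frac{f+i\delta}{|f+i\delta|}.$$

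Let $\mathbf n_\alpha(k)$ be the unit vector with polar angles $\theta(s_\alpha)$ and $\beta$. Wick's theorem gives

$$\langle m_\alpha^2\rangle=\tfrac12\big(1-|\rho*\mathbf n_\alpha|^2\big)\le\tfrac12\int_q\rho(q)\,|\mathbf n_\alpha(p+q)-\mathbf n_\alpha(p)|^2 .$$

Writing the difference as the integral of a gradient, we get

$$\int\lambda\langle m_\alpha^2\rangle\le\frac{1+O(\delta^3)}{2L^2}\int\lambda|\nabla\mathbf n_\alpha|^2 .$$

The phase contributes only $O(\delta^6)$, since $|\nabla\beta|\le C/\delta$. Drop the negative term $-2\lambda Z$ and use $s$ as the coordinate across each edge. The result is

$$\mathcal E\le\mathcal E_*+O(\delta^6),\qquad \mathcal E_*=2\gamma\oint_{\partial\mathcal S}\frac{\ell^2}v,\qquad\gamma=\int_{-\infty}^\infty\big(\tfrac14\theta'^2+|s|d_*\big)ds. \tag{15}$$

Thus $\mathcal E_*$ is of order $\delta^4$. This state also has $\Omega\ge(1-C\delta)\psi^2$.

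The main task is to show that no correlated state does better. We use the uncertainty principle, in the spirit of Ref. [13], to bound $\eta^2$ below by a gradient of the occupation. The outcome is an analogue of the Hoffmann-Ostenhof inequality [14].

Fix a parity, a spin, and a momentum $p$ near the corresponding edge. Put $u=\nabla\xi/|\nabla\xi|$ and $\phi=\phi_{0p}$. Multiplying $\phi$ in momentum space by $L\,(k-p)\cdot u$ gives a unit vector $\phi'$ orthogonal to $\phi$. For down spins, conjugate the orbitals. Define

$$X=i\,[c^\dagger(\phi)c(\phi')-{\rm h.c.}],\qquad J=L\int_q\rho(q)\,(q\cdot u)\,\bar n(p+q).$$

Then $X^2=[n(\phi)-n(\phi')]^2$ and $|\langle[m,X]\rangle|=2|J|$. So $J^2\le\eta^2\langle X^2\rangle$, and for every real $A$,

$$\eta^2\ge2AJ-A^2\langle X^2\rangle. \tag{16}$$

If the two orbitals were occupied independently, each with probability $\nu$, then $\langle X^2\rangle$ would be $2\nu(1-\nu)$. We claim that it cannot be much larger in any translation-invariant state with small $\eta$:

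$$Y\equiv2\nu(1-\nu)+C(\delta^{1/2}+\eta\,\delta^{-1/2})-\langle X^2\rangle\ge0. \tag{17}$$

The reason is that such a state is almost symmetric under exchanges of orbitals. Represent it by a vector $\Psi$. A unitary $U$ of the orbitals acts on electrons of the chosen parity as an operator $\hat U$, with the conjugate matrix for down spins. Call $\|(\hat U-1)\Psi\|$ its *cost*. Costs are subadditive under products, and $\hat U$ changes the expectation of an operator of norm one by at most twice its cost.

The operator $m$ of a cell generates the phase rotation of its orbital. Suppose that the projectors on $r$ translates of $\phi$ generate the full Lie algebra $u(r)$ of their span. The kernel of $\sum m^2$ over these cells then consists of the $U(r)$-invariant vectors. If $\mu$ is its least nonzero eigenvalue, $\Psi$ lies within $\eta\sqrt{r/\mu}$ of the kernel. Every element of $U(r)$ costs at most twice this distance. We apply this observation twice.

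First take two translates whose overlap has modulus $c$, with $0<c<1$. Decompose their sixteen states under $U(2)$. The eigenvalues of $\sum m^2$ are $1\pm c$ on the doublets, $2$, $2c^2$ and $2-2c^2$ on the triplet, and $0$ or $2$ on the remaining states. Hence $\mu=\min(1-c,2c^2)$.

Choose the translation $y$ to be the lattice vector nearest $\delta^{1/2}Lu$. Expanding $e^{-iq\cdot y}$ shows that $1-c\sim\delta/2$. It also shows that the normalized part $\varphi_{-1}$ of $\phi_{yp}$ orthogonal to $\phi$ equals $\phi'$, up to a phase and an error $O(\delta^{1/2})$ in norm. Exchanging $\varphi_{-1}$ with $\phi$ costs at most $C\eta\,\delta^{-1/2}$.

Next take the three translates by $0$, $z$ and $2z$. Neighbors overlap, while the outer two are disjoint. The three remain linearly independent as $L\to\infty$, because a disc about the center of each meets neither of the others. Each neighboring pair generates the $u(2)$ of its plane, and the two planes together generate $u(3)$. Up to phases the Gram matrix converges, and the dimension of the kernel is fixed, so $\mu$ stays bounded below.

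Put $\varphi_j=\phi_{2jz,p}$ for $j\ge0$. Exchanging $\varphi_j$ with $\varphi_{j+1}$ thus costs at most $C\eta$. The orbitals $\varphi_{-1},\varphi_0,\varphi_1,\ldots$ are orthonormal. Let $n_j$ be their occupations for the chosen spin. Successive exchanges give, for $0\le i<j$,

$$\langle X^2\rangle=\langle(n_i-n_j)^2\rangle+O\big(\delta^{1/2}+\eta\,\delta^{-1/2}+\eta j\big). \tag{18}$$

With $N=n_0+\dots+n_{r-1}$ we have $\sum_{0\le i<j<r}(n_i-n_j)^2=N(r-N)$. Its expectation is at most $r^2\nu(1-\nu)$, since $\langle N^2\rangle\ge\langle N\rangle^2$. Averaging (18) over these pairs, with $r=\lceil\delta^{-1/2}\rceil$, proves (17).

Now consider any translation-invariant state with $\mathcal E\le C\delta^4$. We choose $A$ in (16) so that the profile (5) nearly gives equality. The function $B=-\theta'/\sin\theta$ is even and positive, and for $s\ge0$ it obeys

$$s+B'=B^2(1-2d_*),\qquad d_*'=-2Bd_*(1-d_*),\qquad \tfrac14\theta'^2=B^2d_*(1-d_*). \tag{19}$$

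Multiplying the first equation by $d_*$ and integrating by parts gives

$$\gamma=B(0)-2\int_0^\infty B^2d_*^2\,ds. \tag{20}$$

The Airy comparison, started at any $s\ge0$, gives $-\theta'/\theta\le-\mathrm{Ai}'/\mathrm{Ai}$. Together with (19), this bounds $B$, $|B'|$ and $|B''|$ by constants times $(1+|s|)^{1/2}$, $1+|s|$ and $(1+|s|)^{3/2}$, respectively.

Introduce a cutoff, and set

$$\Lambda=\delta^{-1/8},\qquad \chi=(1-s^2/\Lambda^2)_+^4,\qquad\tilde B=\chi B,\qquad A=-\frac{v\tilde B}{L\ell},\qquad G=\lambda Au .$$

Then $\lambda A^2=\ell\tilde B^2$. The vector field $G$ is supported on a strip of area $O(\delta^2\Lambda)$, where

$$-L^{-1}\nabla\!\cdot G=\ell\tilde B'(s)+O(\delta^4\Lambda^2),\qquad|\partial_i\partial_jG|\le CL\Lambda^{3/2}.$$

A Taylor expansion gives

$$\int_p\lambda AJ=L\int_k\bar n(k)\int_q\rho(q)\,q\cdot G(k-q)=-\frac1L\int\nu\,\nabla\!\cdot G+O(\delta^5\Lambda^{5/2}).$$

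The error covers both the Taylor remainder and the replacement of $\bar n$ by $\nu$. Write $\nu=\nu^0+(\nu-\nu^0)$ and apply the divergence theorem to the first part:

$$\int_p\lambda AJ=B(0)\oint_\Gamma\frac{\ell^2}v+\int\ell\,\tilde B'(|s|)\,d+O(\delta^5\Lambda^{5/2}). \tag{21}$$

By (13), $h\ge0$ outside the two strips, and each spin contributes at least $|\xi|d+\frac12\lambda\eta^2$ on the strip of its parity. Insert (16), (17) and (21). By (14) and the Schwarz inequality, the error term in (17) contributes $O(\delta^{9/2}\Lambda^2)$. The terms containing $d$ are $\ell$ times the following expression, in which $s$ stands for $|s|$ and we have used (19):

$$(s+\tilde B')d-\tilde B^2d(1-d)=B^2\big[(\chi d-d_*)^2-d_*^2\big]+d\big[(1-\chi)s+\chi'B+\chi(1-\chi)B^2\big].$$

The last bracket is at least $s(s^2-8B)/\Lambda^2$. This is negative only on a bounded interval of $s$, so it lowers the energy by at most $C\delta^4/\Lambda^2$. The term $-B^2d_*^2$ combines with the boundary term in (21) to give $\gamma\oint_\Gamma\ell^2/v$, by (20). Summing over spin and parity,

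$$\mathcal E\ge\mathcal E_*+\sum_{\alpha\sigma}\int_{|s_\alpha|\le\Lambda}\ell B^2\Big[(\chi d-d_*)^2+\tfrac12\chi^2Y\Big]-C\delta^{17/4}. \tag{22}$$

This is the lower bound that matches (15).

To apply it to the ground state we must control the $g$ term. Each $\Delta_i$ is a combination of four sums $\sum_kf_kc_{\alpha',-k\downarrow}c_{\alpha k\uparrow}$. A term with $\xi_\alpha>0$ has norm at most $|f|\,\bar n^{1/2}$ on $\Psi$. The sum $T$ of the other terms obeys $\|T\Psi\|^2\le\|T^\dagger\Psi\|^2+CV$, and each term of $T^\dagger$ has norm at most $|f|(1-\bar n)^{1/2}$ on $\Psi$. Apply the Schwarz inequality with weight $|\xi|$ outside the region $|\xi|\le\delta^2$, and use (14). This yields

$$\Omega\le C(|\mathcal E|+\delta^4)\log L. \tag{23}$$

Comparison with the trial state shows that a ground state satisfies

$$\mathcal E-g\Omega\le\mathcal E_*+C\delta^6-g(1-C\delta)\psi^2. \tag{24}$$

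Since $g\log L\to0$, (23) and (24) give $\mathcal E\le\mathcal E_*+o(\delta^4)$. Thus (22) applies, and inserting it in (24) gives $\Omega\ge(1-C\delta)\psi^2-C\delta^{17/4}/g$. This proves (11).

The integrals in (22) must also be $o(\delta^4)$. Hence $d-d_*$ and $Y$ tend to zero in the mean on every strip $|s|\le$ const. The mean of $\eta$ there is $O(\delta)$, by (14), so $\langle X^2\rangle-\frac12\sin^2\theta$ tends to zero as well.

Let $b_j$ remove a pair from $\varphi_j$. The $U(2)$-invariant states of $\varphi_0,\varphi_1$ are created by $1$, $b_0^\dagger+b_1^\dagger$ and $b_0^\dagger b_1^\dagger$. On these states,

$$b_0^\dagger b_1+b_1^\dagger b_0=(n_0-n_1)^2 .$$

Our state lies within $C\eta$ of the invariant subspace, and moving $\varphi_1$ to $\varphi_j$ costs at most $C\eta j$. With (18) this proves (10), and completes (b).

We can now calculate the intensities. The operators $a_\sigma=\tilde c^\dagger_{e\sigma}$ and $a'_\sigma=\tilde c_{o\sigma}$ remove an even hole and an odd electron from the shell. In terms of them,

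$$M_{\rm even}=a_\uparrow a_\downarrow^\dagger+a'^\dagger_\uparrow a'_\downarrow,\qquad M_{\rm odd}=a'^\dagger_\uparrow a^\dagger_\downarrow+a_\uparrow a'_\downarrow .$$

Equation (14) gives $\int|\bar n-\nu^0|\le C\delta^2$, so any one of these annihilators has $\|a\Psi\|\le C\delta$. Split it as $a_<+a_>$ according to whether $|\xi_\alpha|$ is below or above $\delta$. The operator norm of $a_<$ is $O(\delta^{1/2})$, and (14) gives $\|a_>\Psi\|\le C\delta^{3/2}$. The annihilators anticommute, so a product of any two, at any sites, has norm $O(\delta^{3/2})$ on $\Psi$.

Normal order $M^\dagger(0)M(x)$. In the odd channel the full contraction gives $\int_{\mathcal S}F_{\mathcal S}$, and every other term is $O(\delta)$. In the even channel there is no full contraction. Each quartic term has two creators and two annihilators, and is $O(\delta^3)$ uniformly in $x$. The Fourier coefficients of $F$ are summable, so

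$$I_{\rm even}=\int_{\mathcal S}F_{\mathcal S}\,(1-\bar n_{e\uparrow}+\bar n_{o\downarrow})+O(\delta^3). \tag{25}$$

Coherence factors therefore do not affect the leading term.

Replacing $\bar n$ by $\nu$ in (25) smears $\partial\mathcal S$ over a width $1/L$, which is another error $O(\delta^3)$. By (14), the region $|s|>s_0$ contributes at most $C\delta^2/s_0$. On $|s|\le s_0$ we may replace $d$ by $d_*$, with error $o(\delta^2)$. Letting $s_0\to\infty$ leaves $\kappa\oint_{\partial\mathcal S}F_{\mathcal S}\,\ell/v$. This proves (a).

For (c), let $c=c_{e\uparrow}(\phi_{0p})$ with $p$ in a strip around $\Gamma_e$. The $g$ term contributes $O(g\Omega^{1/2})=o(\delta^2)$ to $[H,c^\dagger]\Psi$ and to $[H,c]\Psi$. The rest of the commutator is

$$[H,c^\dagger]=c^\dagger_{e\uparrow}\big((\epsilon-t)\phi_{0p}\big)-2\sum_x\int_{p'}\lambda_{p'}\langle\phi_{xp'}|\phi_{0p}\rangle\,c^\dagger_{e\uparrow}(\phi_{xp'})K_\downarrow(x,p').$$

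The first term is $\lambda_pc^\dagger+O(\delta^2)$. In $[H,c]$, write $K_\downarrow=1+(K_\downarrow-1)$; the part linear in fermions is then $\lambda_pc+O(\delta^2)$. For the cubic remainders we use the cell inequalities

$$(1-n_{e\uparrow})K_\downarrow^2\le m_e^2+N_o,\qquad n_{e\uparrow}(K_\downarrow-1)^2\le2(m_e^2+N_o).$$

Near $\Gamma_e$ both right sides are at most $Ch$. Moreover,

$$\sum_x|\langle\phi_{xp'}|\phi_{0p}\rangle|\le C_NL^2(1+L|p-p'|)^{-N}.$$

Young's inequality now bounds the squared norms of the remainders on $\Psi$, integrated over the strip, by $C\delta^4$. The area of the strip is of order $\delta^2$, so the mean square deviation is $O(\delta^2)$. Down spins are treated identically, and odd electrons by exchanging particles with holes. This proves (c).

The two couplings need only be approximately equal. Add $-2\lambda'K'_\uparrow K'_\downarrow$ to each cell, where $K'=i(c^{(1)\dagger}c^{(2)}-{\rm h.c.})$. Pair tunneling then has strength $\lambda-\lambda'$, and superexchange has strength $\lambda+\lambda'$. The Schwarz inequality and the estimates leading to (13) give

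$$|\langle K'_\uparrow K'_\downarrow\rangle|\le2\langle(1-n_{e\uparrow})n_{o\uparrow}\rangle^{1/2}\le C\langle h\rangle^{1/2}.$$

Comparison with the same trial state gives $\mathcal E\le C(\delta^4+\lambda'^2)$. By (14), $\int|\bar n-\nu^0|\le C(\delta^2+|\lambda'|)$. Each term of $M_{\rm even}$ contains an annihilator, so

$$I_{\rm even}\le C(L^{-2/3}+|\lambda'|), \tag{26}$$

while $I_{\rm odd}$ differs from $\int_{\mathcal S}F_{\mathcal S}$ by $O(\delta+|\lambda'|^{1/2})$. If $\lambda'=o(L^{-2/3})$, then again $\mathcal E\le\mathcal E_*+o(\delta^4)$, and (9) is unchanged.

Finally, we return to Anderson's case: $F=1$, and a circular shell in which $\lambda$ and $v$ are constant. Letting $t\to0$ in the leading terms of (9), we find

$$\frac{I_{\rm odd}}{I_{\rm even}}\simeq\frac1\kappa\Big(\frac{\lambda L}{v}\Big)^{2/3},\qquad 3.0<\frac1\kappa<4.2, \tag{27}$$

in place of 5/3. His estimate let the occupations vary across the whole shell. In the ground state they vary only over a fraction of order $(v/\lambda L)^{2/3}$ of it, and the interior keeps the occupations of the spin gap state. The proposal of purely even pairing also needs amending. By (10), odd pairs are just as coherent on the inner edge as even pairs are on the outer edge.

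These are statements about the model (2), which is one way of broadening the interaction of Ref. [4]. Like that interaction, it conserves only $S^z$. We do not claim that it is the pairing mechanism of the cuprates; penetration depth measurements count against interlayer tunneling in a single-layer compound [15]. We have not proved true long-range order at $g=0$, where we have only (10), and (c) locates spectral weight without establishing a strict gap. Those two questions remain open, together with the cases of $t$ exactly zero and of a coupling $\lambda_k$ with nodes.

---

[1] H. F. Fong *et al.*, Phys. Rev. Lett. **75**, 316 (1995).

[2] S. Pailhès *et al.*, Phys. Rev. Lett. **91**, 237002 (2003).

[3] A. J. Millis and H. Monien, cond-mat/9606008; J. Brinckmann and P. A. Lee, cond-mat/0107138; I. Eremin, D. K. Morr, A. V. Chubukov and K. Bennemann, cond-mat/0611267.

[4] P. W. Anderson, cond-mat/9801268.

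[5] L. Yin, S. Chakravarty and P. W. Anderson, Phys. Rev. Lett. **78**, 3559 (1997).

[6] S. K. Sarker and P. W. Anderson, cond-mat/9704123.

[7] S. P. Strong and P. W. Anderson, Chinese J. Phys. **34**, 159 (1996).

[8] J. O. Fjærestad and A. Sudbø, cond-mat/9905394.

[9] M. Ossadnik, arXiv:1305.2534.

[10] A. Mitra and S. M. Girvin, cond-mat/0110078. For an abrupt change of field, see V. I. Fal'ko and S. V. Iordanskii, cond-mat/9901053.

[11] J. Heinrich, A. Rückriegel and P. Kopietz, arXiv:2605.21277.

[12] M. Tovmasyan, S. Peotta, P. Törmä and S. D. Huber, Phys. Rev. B **94**, 245149 (2016).

[13] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[14] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[15] K. A. Moler *et al.*, Science **279**, 1193 (1998).
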